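\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}

\title[Non-Quasisymmetry Without Universality]{Golden-Mean Semi-Siegel H\'enon Maps: Non-Quasisymmetry Without Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Yang proved that the golden-mean Siegel disk of a strongly dissipative quadratic H\'enon map is generically not bounded by a quasicircle. We give a short proof, in which one Jacobian identity replaces the universality theory behind that result. The proof also covers Lebesgue almost every small Jacobian.
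\end{abstract}

\maketitle

\section{Introduction}

Let
$$
\theta_*=\frac{\sqrt5-1}{2}=[1,1,\ldots]
\qquad\text{and}\qquad
\mu=e^{2\pi i\theta_*}.
$$
The closest return times of the rotation by $\theta_*$ are the Fibonacci numbers, given by $q_0=q_1=1$ and $q_{n+1}=q_n+q_{n-1}$. We will use every second one, and write $m_n:=q_{2n+1}$. These returns approach the starting point monotonically from one side, since
\begin{equation}\label{eq:returns}
m_n\theta_*\equiv-\theta_*^{2n+2}\pmod 1 .
\end{equation}

A quadratic polynomial with a fixed point of multiplier $\mu$ is linearizable near that point. The largest domain of linearization is its \emph{Siegel disk}, whose boundary is described by a classical theorem (see \cite{D}).

\begin{thm}[Douady, Ghys, Herman, Shishikura]
The golden-mean Siegel disk of a quadratic polynomial is bounded by a quasicircle passing through the critical point.
\end{thm}

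In two variables, the corresponding maps are the \emph{golden-mean semi-Siegel H\'enon maps}
$$
H_b(x,y)=(x^2+c_b-by,\;x),\qquad 0<|b|<1,
$$
where
$$
c_b=(1+b)\,\frac{\mu+\nu}{2}-\Big(\frac{\mu+\nu}{2}\Big)^2
\qquad\text{and}\qquad \nu=b/\mu .
$$
The map $H_b$ has constant Jacobian $b$, and a fixed point with multipliers $\mu$ and $\nu$. At this point it has a maximal linearization $\Psi_b:\bbD\times\bbC\to\bbC^2$, which satisfies $H_b\circ\Psi_b(x,y)=\Psi_b(\mu x,\nu y)$. The \emph{Siegel disk} of $H_b$ is $\cD_b:=\Psi_b(\bbD\times\{0\})$. Its boundary was first understood in \cite{GRY}, by means of the renormalization theory of \cite{GY}.

\begin{thm}[Gaidashev-Radu-Yampolsky]\label{circle}
For all sufficiently small $b\ne0$, the map $\Psi_b(\cdot,0)$ extends continuously and injectively to $\overline\bbD$. Thus $\partial\cD_b$ is a simple closed curve, on which $H_b$ is topologically conjugate to the rotation by $\theta_*$.
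\end{thm}

Yampolsky and Yang \cite{YY1} showed that this curve is not $C^1$-smooth. Yang \cite{Y2} then found that, in contrast with dimension one, it is generically not even a quasicircle. We reprove his theorem, and obtain the statement about measure from the same argument.

\begin{mainthm}[Non-Quasisymmetry]
There exists $\bar\epsilon>0$ such that $\partial\cD_b$ has unbounded geometry for every $b$ in a dense $G_\delta$ subset of $\bbD_{\bar\epsilon}\setminus\{0\}$. This subset has full Lebesgue measure in $\bbD_{\bar\epsilon}$.
\end{mainthm}

We keep the geometric mechanism of \cite{Y2}, which goes back to de Carvalho, Lyubich and Martens \cite{dCLM}. A chord of the curve is followed through three scales, and it becomes abnormally short when $b^{m_n}$ resonates with a power of the scaling factor. For period doubling, Hazard, Lyubich and Martens \cite{HLM} showed that this happens for almost every small Jacobian.

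In \cite{Y2}, the resonance is located by computing leading coefficients. That computation rests on the universality theorem of \cite{Y1}, on two refinements of it, and on the resulting asymptotics of the changes of coordinates. We use none of these. The height of the chord is exactly the sum of two holomorphic functions of $b$, and it suffices to know their sizes up to bounded factors. One size comes from a standard distortion estimate. The other is read off from $\Jac H_b^{m_n}=b^{m_n}$. The use of triangular coordinates, and of Jacobians to measure dependence on $y$, is taken from \cite{dCLM, Y1, Y2}.

\section{Preliminaries}\label{sec:prelim}

Apart from Theorem \ref{circle}, we only quote the convergence of renormalization and the fact that it zooms in on a point of $\partial\cD_b$. These results originate in \cite{GY, GRY}, and they are also the starting point of \cite{Y2}. We state them in the coordinates of \cite{Y1}; see \cite[\S2]{YY2} for a summary.

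\subsection{The Renormalization Fixed Point}

There are bounded topological disks $Z\ni0,1$ and $W\ni0$, and bounded holomorphic functions $\eta:Z\to\bbC$ and $\xi:W\to\bbC$, with the following properties. Each function has $0$ as its only critical point, $\xi(0)=1$, the number $\lambda:=\eta(1)$ satisfies $0<|\lambda|<1$, and
\begin{equation}\label{eq:fixed}
\eta\circ\xi\circ\eta(\lambda x)=\lambda\eta(x)\ \text{ on }Z,
\qquad
\eta\circ\xi(\lambda x)=\lambda\xi(x)\ \text{ on }W.
\end{equation}
A branch $\phi(x)=\eta^{-1}(\lambda x)$ maps $Z$ univalently into itself, with
$$
\phi(1)=1\qquad\text{and}\qquad\phi'(1)=\lambda^2 .
$$

Fix a large round disk $V$ centered at $0$. Let $\Omega:=Z\times V$, $\Gamma:=W\times V$, and
\begin{gather*}
A_*(x,y):=\big(\eta(x),\lambda^{-1}\eta(\lambda x)\big),\qquad
B_*(x,y):=(\xi(x),x),\\
\Phi_*(x,y):=(\phi(x),\lambda y).
\end{gather*}
Since $V$ is large, the successive images of $\Omega$ under $\Phi_*,A_*,A_*,B_*$ lie in $\Omega,\Omega,\Gamma,\Omega$ respectively. We denote the fixed point $(1,0)$ of $\Phi_*$ by $\tau_*$.

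\subsection{Convergence of Renormalization}

In the next statement, $(A_n,B_n)$ is the $n$th renormalization of $H_b$, and $\Theta_n$ is the chart in which it is written.

\begin{thm}[\cite{GY, GRY, Y1}]\label{convergence}
There exist $\bar\epsilon>0$ and $n_0$ such that for $0<|b|<\bar\epsilon$ and $n\ge n_0$ there are holomorphic maps
$$
A_n=(a_n,h_n):\Omega\to\bbC^2,\quad B_n:\Gamma\to\bbC^2,\quad
\Phi_{n+1}:\Omega\to\Omega,\quad \Theta_n:\Omega\to\bbC^2,
$$
and invertible affine maps $\Lambda_{n+1}(x,y)=\lambda_{n+1}\cdot(x,y)+\const$, all depending holomorphically on $b$, with the following properties.
\begin{enumerate}[(i)]
\item Let $\Pi_n(x,y):=\Lambda_{n+1}^{-1}(a_n(x,y),y)$. Then on $\Omega$,
$$
\Pi_n\circ\Phi_{n+1}=\Id
\qquad\text{and}\qquad
A_{n+1}=\Pi_n\circ B_n\circ A_n^2\circ\Phi_{n+1}.
$$
\item The map $\Theta_n$ is injective, $\Theta_{n+1}=\Theta_n\circ\Phi_{n+1}$, and
$$
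\Theta_n\circ A_n=H_b^{m_n}\circ\Theta_n\quad\text{on }\Phi_{n+1}(\Omega).
$$
\item The maps $A_n,B_n,\Phi_n,\Lambda_n$ converge exponentially fast to $A_*,B_*,\Phi_*,\lambda\Id$ respectively, locally uniformly in $(x,y)$ and in $b$.
\end{enumerate}
\end{thm}

The holomorphic dependence and the uniformity in $b$ hold because the renormalization operator is analytic, and the maps $H_b$ give a holomorphic family in the stable manifold of its hyperbolic fixed point.

\subsection{The Cap}

\begin{thm}[\cite{GRY, Y1}]\label{cap}
The nested sets $\Theta_n(\Omega)$ intersect in a single point $z_0=z_0(b)$, called the \emph{cap}, and $z_0\in\partial\cD_b$.
\end{thm}

We write $z_j:=H_b^j(z_0)\in\partial\cD_b$. From now on, $\bar\epsilon<1$ is small enough for Theorems \ref{circle}, \ref{convergence} and \ref{cap} to hold.

\section{Distortion and Jacobian}\label{sec:estimates}

The purpose of this section is to estimate the distances
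$$
d_{n,k}(b):=|z_{m_n+m_{n+k}}-z_{m_n}| .
$$
Fix an open disk $U$ whose closure lies in $\bbD_{\bar\epsilon}\setminus\{0\}$. All estimates below are uniform in $b\in U$, and their constants do not depend on $n$ or $k$. By Cauchy's estimates, the convergence in Theorem \ref{convergence}(iii) also holds for derivatives.

By Theorem \ref{convergence}(i), we have $\Phi_n(x,y)=(\phi_n(x,y),\lambda_ny+\const)$ for some function $\phi_n$. Hence the compositions $\Phi_n^{n+k}:=\Phi_{n+1}\circ\dots\circ\Phi_{n+k}$ have the form
$$
\Phi_n^{n+k}(x,y)=\big(\phi_n^{n+k}(x,y),\ \lambda_n^{n+k}y+\const\big),
\qquad \lambda_n^{n+k}:=\lambda_{n+1}\cdots\lambda_{n+k}.
$$
Since $\lambda_n\to\lambda$ exponentially fast, $|\lambda_n^{n+k}|\asymp|\lambda|^k$.

Let $\operatorname{dist}$ be the maximum of the hyperbolic distances in the two factors of $\Omega$. A \emph{box} is a closed $\operatorname{dist}$-ball centered at $\tau_*$. Boxes are product sets, and their interiors exhaust $\Omega$.

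\begin{lem}\label{distortion}
Let $K$ be a box. For all large $n$ and all $k\ge1$, we have $\Phi_n^{n+k}(K)\subset K$, and the following estimates hold on $K$:
\begin{enumerate}[(i)]
\item $|\Phi_n^{n+k}-\tau_*|=O(\rho^n+\rho^k)$ for some constant $\rho<1$;
\item $|\phi_n^{n+k}(x,y)-\phi_n^{n+k}(x',y)|\asymp|\lambda|^{2k}|x-x'|$;
\item $|\partial_y\phi_n^{n+k}|\le C|\lambda|^k\,\sup_{j>n}\sup_K|\partial_y\phi_j|$;
\item $|\Theta_n(x,y)-\Theta_n(x',y')|\asymp|\lambda|^{2n}|x-x'|+|\lambda|^n|y-y'|$;
\item $|\Jac\Theta_n|\asymp|\lambda|^{3n}$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Schwarz lemma, $\Phi_*$ is a strict contraction of $K$. So for some $\rho<1$,
$$
\operatorname{dist}(\Phi_j(z),\tau_*)\le\rho\operatorname{dist}(z,\tau_*)+C\rho^j
\qquad\text{for $z\in K$ and large $j$}.
$$
This gives $\Phi_j(K)\subset K$ for large $j$, and (i) follows by iteration.

The divided difference $(\phi(x)-\phi(x'))/(x-x')$ is holomorphic and non-vanishing on $Z\times Z$, and it equals $\lambda^2$ at $(1,1)$. On $K$, the divided difference of $\phi_j(\cdot,y)$ differs from it by $O(\rho^j)$. Now apply $\Phi_{n+k},\dots,\Phi_{n+1}$ in turn to $(x,y)$ and $(x',y)$. The two points always share a horizontal line. The map $\Phi_j$ multiplies their difference by a factor which is bounded away from $0$, and which by (i) equals $\lambda^2(1+O(\rho^j+\rho^{n+k-j}))$. The sum of these errors over $j$ is bounded, which proves (ii).

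In particular, $|\partial_x\phi_n^{n+k}|\asymp|\lambda|^{2k}$. By the chain rule,
$$
\partial_y\phi_n^{n+k}=\sum_{i=1}^k\partial_x\phi_n^{n+i-1}\cdot\partial_y\phi_{n+i}\cdot\lambda_{n+i}^{n+k},
$$
where the derivatives are evaluated at points of $K$, and an empty composition is the identity. The product of the two outer factors in the $i$th term is $O(|\lambda|^{k+i})$. Summing gives (iii).

Finally, fix a large $l$ and write $\Theta_n=\Theta_l\circ\Phi_l^n$. By compactness, $\Theta_l$ is bi-Lipschitz on $K$ and $|\Jac\Theta_l|\asymp1$ there. The triangular map $\Phi_l^n$ satisfies the estimates in (iv) and (v), by (ii), (iii) and $|\lambda_l^n|\asymp|\lambda|^n$. Hence so does $\Theta_n$.
\end{proof}

Next, we bring in the Jacobian of $H_b$. By Theorem \ref{convergence}(i), the map $G_n:=A_n\circ\Phi_{n+1}$ is triangular in the opposite sense:
\begin{equation}\label{eq:G}
G_n(x,y)=\big(\lambda_{n+1}x+\const,\ g_n(x,y)\big).
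\end{equation}
It converges to $G_*:=A_*\circ\Phi_*$, whose second coordinate is $\lambda^{-1}\eta(\lambda\phi(x))$. Therefore
\begin{equation}\label{eq:gx}
\partial_xg_n(\tau_*)\to\lambda^2\eta'(\lambda)\ne0 .
\end{equation}

\begin{lem}\label{jacobian}
On any box $K$, as $n\to\infty$,
$$
|\partial_yg_n|\asymp|b|^{m_n}
\qquad\text{and}\qquad
\partial_y\phi_{n+2}=o(|b|^{m_n}).
$$
\end{lem}

\begin{proof}
Theorem \ref{convergence}(ii) gives $\Theta_n\circ G_n=H_b^{m_n}\circ\Theta_{n+1}$. Taking Jacobians,
$$
\big((\Jac\Theta_n)\circ G_n\big)\cdot\lambda_{n+1}\,\partial_yg_n=b^{m_n}\Jac\Theta_{n+1}.
$$
The first estimate follows from Lemma \ref{distortion}(v), applied to a box whose interior contains $K\cup G_*(K)$.

We have $A_{n+1}=E_n\circ G_n$, where $E_n:=\Pi_n\circ B_n\circ A_n$. On a neighborhood of $G_*(K)$, the maps $E_n$ converge to a map which does not depend on $y$. Hence, by \eqref{eq:G},
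$$
\partial_yA_{n+1}=\big((\partial_yE_n)\circ G_n\big)\,\partial_yg_n=o(|b|^{m_n})\quad\text{on }K.
$$
The function $a_{n+1}\circ\Phi_{n+2}$ is the first coordinate of $G_{n+1}$, so its $y$-derivative vanishes:
$$
\big((\partial_xa_{n+1})\circ\Phi_{n+2}\big)\,\partial_y\phi_{n+2}
=-\lambda_{n+2}\,(\partial_ya_{n+1})\circ\Phi_{n+2}.
$$
The right side is $o(|b|^{m_n})$, because $\Phi_{n+2}(K)\subset K$. The first factor on the left converges to $\eta'\circ\phi=\lambda/\phi'$, which has no zeros. This proves the second estimate.
\end{proof}

Fix a box $K$ whose interior contains $A_*(\tau_*)$. For large $n$, the compact sets $\Theta_n(K)$ are nested, so they all contain $z_0$. Set
$$
\tau_n:=\Theta_n^{-1}(z_0)\in K
\qquad\text{and}\qquad
p_n:=A_n(\tau_n).
$$
Then $\tau_n=\Phi_n^{n+k}(\tau_{n+k})$ and $\Theta_n(p_n)=z_{m_n}$. By Lemma \ref{distortion}(ii) and (iii), $\tau_n$ is the uniform limit of $\Phi_n^{n+k}(\tau_*)$ as $k\to\infty$. Thus $\tau_n$, $p_n$ and all the points $z_j$ depend holomorphically on $b$. By Lemma \ref{distortion}(i),
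\begin{equation}\label{eq:points}
\tau_n\to(1,0)
\qquad\text{and}\qquad
p_n\to A_*(\tau_*)=\big(\lambda,\ \lambda^{-1}\eta(\lambda)\big).
\end{equation}
These two limits differ in both coordinates. Indeed, $\lambda\neq1$; and if $\eta(\lambda)=0$, then \eqref{eq:fixed} at $x=1$ would give $\lambda^2=\eta(\xi(0))=\lambda$.

\begin{prop}\label{chord}
Let $s_{n,k}(b):=b^{m_n}\lambda^{-k}$. For all large $n$ and $k$, there are holomorphic functions $P_{n,k}$ and $Q_{n,k}$ on $U$, with $|P_{n,k}|\asymp|Q_{n,k}|\asymp1$, such that the function $F_{n,k}:=P_{n,k}+s_{n,k}Q_{n,k}$ satisfies
$$
C^{-1}|F_{n,k}|\ \le\ \frac{d_{n,k}}{|\lambda|^{n+2k}}\ \le\ C|F_{n,k}|+C\,(1+|s_{n,k}|)\,|\lambda|^n .
$$
\end{prop}

\begin{proof}
Write $\tau_{n+k}=(x_0,y_0)$ and $p_{n+k}=(x_1,y_1)$. By \eqref{eq:points}, we have $|x_1-x_0|\asymp|y_1-y_0|\asymp1$. Let $u,v,w$ be the images under $\Phi_{n+1}^{n+k}$ of the points
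$$
(x_0,y_0),\ (x_1,y_0),\ (x_1,y_1)\in K .
$$
They are holomorphic in $b$, and they tend to $\tau_*$ as $n,k\to\infty$. Lemma \ref{jacobian} gives $\sup_{j>n+1}\sup_K|\partial_y\phi_j|=o(|b|^{m_n})$. So by Lemma \ref{distortion}(ii) and (iii), we have $v-u=(\alpha,0)$ and $w-v=(\gamma,\beta)$, where
$$
|\alpha|\asymp|\lambda|^{2k},\qquad|\beta|\asymp|\lambda|^k,\qquad\gamma=o(|b|^{m_n}|\lambda|^k).
$$

The functions $\partial_xg_n$ and $b^{-m_n}\partial_yg_n$ are uniformly bounded on $K$, and hence equicontinuous at $\tau_*$. At $\tau_*$ they are bounded away from zero, by \eqref{eq:gx} and Lemma \ref{jacobian}. Integrating along the segments $[u,v]$ and $[v,w]$, we get, as $n,k\to\infty$,
\begin{align*}
g_n(v)-g_n(u)&=(1+o(1))\,\partial_xg_n(\tau_*)\,\alpha,\\
g_n(w)-g_n(v)&=(1+o(1))\,\partial_yg_n(\tau_*)\,\beta+O(|\gamma|).
\end{align*}
Define $P_{n,k}$ and $Q_{n,k}$ by setting the left sides equal to $\lambda^{2k}P_{n,k}$ and $b^{m_n}\lambda^kQ_{n,k}$ respectively. These functions are holomorphic in $b$, and their moduli are comparable to $1$. By \eqref{eq:G},
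$$
G_n(w)-G_n(u)=\big(\lambda_{n+1}(\alpha+\gamma),\ \lambda^{2k}F_{n,k}\big)
=\lambda^{2k}\big(O(1+|s_{n,k}|),\ F_{n,k}\big).
$$
Both $G_n(u)$ and $G_n(w)$ are close to $A_*(\tau_*)$, so they lie in $K$. Since
$$
\Theta_n\circ G_n\circ\Phi_{n+1}^{n+k}=H_b^{m_n}\circ\Theta_{n+k},
$$
the chart $\Theta_n$ sends them to $z_{m_n}$ and $z_{m_n+m_{n+k}}$. Lemma \ref{distortion}(iv) completes the proof.
\end{proof}

\section{Proof of Non-Quasisymmetry}

\begin{defn}
A simple closed curve in $\bbC^2$ is \emph{$M$-quasisymmetric} if any two distinct points $z,z'$ on it bound a subarc of diameter less than $M|z-z'|$. It has \emph{unbounded geometry} if there is no such $M$.
\end{defn}

\begin{proof}[Proof of the Main Theorem]
For $M\in\bbN$, let $\cO_M$ be the set of $b\in\bbD_{\bar\epsilon}\setminus\{0\}$ such that
$$
\min\big(d_{n,k-N}(b),\,d_{n,k+N}(b)\big)>M\,d_{n,k}(b)
$$
for some $n$ and some $k>N\ge1$. This set is open, since the points $z_j$ depend continuously on $b$.

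By Theorem \ref{circle} and \eqref{eq:returns}, the points
$$
z_{m_n},\quad z_{m_n+m_{n+k+N}},\quad z_{m_n+m_{n+k}},\quad z_{m_n+m_{n+k-N}}
$$
lie on $\partial\cD_b$ in this cyclic order. The first and third are at distance $d_{n,k}$, and the two arcs between them have diameters at least $d_{n,k+N}$ and $d_{n,k-N}$. So $\partial\cD_b$ is not $M$-quasisymmetric if $b\in\cO_M$, and it has unbounded geometry if $b\in\bigcap_M\cO_M$. By Baire's theorem, it remains to prove that each $\cO_M$ is dense and has full measure.

Fix $b_0\in\bbD_{\bar\epsilon}\setminus\{0\}$, and apply Proposition \ref{chord} in a disk $U$ centered at $b_0$. For each $n$, choose $k=k(n)$ so that
$$
|\lambda|<|s_{n,k}(b_0)|\le1 .
$$
Then $k\to\infty$ as $n\to\infty$. Pass to a subsequence along which $s_{n,k}(b_0)$, $P_{n,k}(b_0)$ and $Q_{n,k}(b_0)$ converge. Their limits $s$, $P$ and $Q$ are non-zero.

We magnify the parameter plane near $b_0$ by substituting
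$$
b=b_0\,e^{\zeta/m_n},
\qquad\text{so that}\qquad
s_{n,k}(b)=s_{n,k}(b_0)\,e^\zeta .
$$
The functions $P_{n,k}$ and $Q_{n,k}$ are holomorphic and uniformly bounded on $U$, and hence equicontinuous at $b_0$. Therefore
$$
F_{n,k}(b)\to P+sQe^\zeta
$$
uniformly for bounded $\zeta$. The limit vanishes at some $\zeta_0\in\bbC$.

For $|\zeta-\zeta_0|\le1$, we have $|s_{n,k}(b)|\asymp1$. Since $s_{n,k\pm N}=\lambda^{\mp N}s_{n,k}$, we can fix $N$ so large that, for these $\zeta$ and all large $n$, one of the two summands of $F_{n,k\pm N}$ is at least twice the other in modulus. Then $|F_{n,k\pm N}|\ge|P_{n,k\pm N}|/2$, and Proposition \ref{chord} gives a constant $c>0$ such that
$$
d_{n,k\pm N}(b)\ge c\,|\lambda|^{n+2k}.
$$
On the other hand, if $|\zeta-\zeta_0|<\delta\le1$, then the same proposition gives
$$
d_{n,k}(b)\le\big(C'\delta+o(1)\big)\,|\lambda|^{n+2k}\qquad\text{as }n\to\infty,
$$
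with $C'$ independent of $\delta$. Choose $\delta$ so that $MC'\delta<c$. Then for all large $n$ in the subsequence,
$$
\big\{\,b_0\,e^{\zeta/m_n}\ :\ |\zeta-\zeta_0|<\delta\,\big\}\subset\cO_M .
$$

These sets lie within distance $O(1/m_n)$ of $b_0$, and their areas are comparable to $1/m_n^2$. Thus $b_0$ belongs to the closure of $\cO_M$, and it is not a Lebesgue density point of the complement of $\cO_M$. Since $b_0$ was arbitrary, $\cO_M$ is dense, and by the Lebesgue density theorem it has full measure.
\end{proof}

\end{document}
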